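\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\err}{\mathfrak r}
\newcommand{\ii}{\mathrm i}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A uniform Flaherty--Keller formula]{A Flaherty--Keller formula for densely packed composites with arbitrary Lam\'e constants}
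\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the effective moduli of a planar periodic elastic composite whose inclusions nearly touch. The Flaherty--Keller formula has been proved for rigid inclusions in a matrix with a fixed Poisson's ratio below $1/2$. We remove both restrictions. For inclusions of positive curvature we obtain a formula, expressed through one cubic polynomial, whose remainder is bounded uniformly in the distance, the contrast and both Poisson's ratios. For general symmetric convex $C^{1,1}$ inclusions we reduce the moduli to a one-dimensional minimum problem, again with a uniform error. By duality we treat soft inclusions and holes. For the square array of disks we find all three homogenized moduli, for stiff and for soft disks, with every constant explicit.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Background and motivation}
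The effective moduli of a high-contrast composite degenerate as the distance $\ep$ between neighboring inclusions tends to zero. For a rectangular array of rigid fibers, Flaherty and Keller \cite{FK} predicted that the shear and extensional moduli grow like $\ep^{-1/2}$. They also gave formulas for holes. Kang and Yu \cite{KY} proved the formula for rigid fibers by the primal-dual variational principle. H.G. Li and Y. Li \cite{LL} proved it with an $O(1)$ remainder by means of gradient estimates, and extended it to the $m$-convex inclusions $|x|^m+|y|^m\le r^m$; see also \cite{LX}. In these results the fibers are perfectly rigid and the remainder depends on the Poisson's ratio of the matrix.

Both restrictions affect the leading term. The moduli of a composite with elastic fibers stay finite at contact, while a thin incompressible layer between rigid fibers has stiffness of order $\ep^{-3/2}$. For conductivity, the effect of finite contrast was analyzed by Batchelor and O'Brien \cite{BO} and by McPhedran, Poladian and Milton \cite{MPM}, who found a digamma formula for the square array of disks. In elasticity there are formal contact models for deformable grains \cite{PK,DMN}, formal theories of nearly incompressible layers \cite{CV,MMR}, and neck calculations for holes \cite{DSGT}. Recently Li and Zhang \cite{LZ} estimated the difference between the gradient for inclusions of finite stiffness and the gradient for rigid inclusions or cavities. We know of no earlier proof of a formula for the moduli that is uniform in the distance and in the materials.

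This paper gives such a formula. It accounts at once for the compression of the gap, the sideways extrusion of the matrix, and the deformation of the fibers.

\subsection{Formulation of the problem}
Let $D\subset\R^2$ be a bounded convex $C^{1,1}$ domain, symmetric about both axes, with half-width $d_1$ and half-height $d_2$. Fix $L_1>d_1$, let $L_2=d_2+\ep/2$, and center the cell at the gap:
$$Y=(-L_1,L_1)\times(-L_2,L_2),\quad D_\pm=Y\cap\big(D\pm(0,L_2)\big),\quad \Omega=Y\setminus\overline{D_+\cup D_-}.$$
Points are written $\bx=(x,y)$. For $|x|<d_1$ the matrix $\Omega$ is bounded by the arcs $y=\pm\delta(x)/2$, where $\delta$ is even and convex and $\delta(0)=\ep$. Fix $0<r_0<r<d_1$ with $\delta(r_0)>\ep$, and set $I=(-r,r)$ and $\Omega_s=\Omega\cap\{|x|<s\}$.

The elasticity tensor $\mathbb C$ has Lam\'e constants $(\lambda,\mu)$ in $\Omega$ and $(\lambda_1,\mu_1)$ in $D_\pm$. For the bulk moduli $K=\lambda+\mu$ and $K_1=\lambda_1+\mu_1$ we assume only
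\begin{equation}\label{range}
\mu/3\le K\le\infty,\qquad \mu_1/3\le K_1\le\infty .
\end{equation}
Thus both Poisson's ratios range over the whole interval $[-1,1/2]$. An infinite modulus is understood as a constraint. Rigid inclusions ($\mu_1=\infty$) and holes ($\mu_1=K_1=0$) are allowed, and $0<\mu<\infty$.

Let $\psi_1,\psi_2$ be the coordinate unit vectors, let $e(v)$ be the strain, and put
\begin{equation}\label{Ei}
\cE_i=\min\Big\{\int_Y(\mathbb Ce(v),e(v)):\ v\in H^1(Y;\R^2),\ v=\pm\tfrac12\psi_i\text{ on }y=\pm L_2\Big\}.
\end{equation}
For rigid inclusions this is the energy evaluated in \cite{KY,LL}. As in those papers, the effective shear and extensional moduli are
$$\mu^*=\frac{L_2}{L_1}\cE_1,\qquad E^*=\frac{E}{\lambda+2\mu}\frac{L_2}{L_1}\cE_2,\qquad\text{where } E=\frac{\mu(3\lambda+2\mu)}{\lambda+\mu}\le3\mu .$$
We write $M_1=\mu$ and $M_2=\lambda+2\mu$.

Unless stated otherwise, the small number $\ep_0>0$ and the constants in $C$, $O(\cdot)$ and $\lesssim$ depend only on $D,L_1,r_0,r$. \emph{They do not depend on $\ep$ or on any Lam\'e constant.} We always assume $0<\ep\le\ep_0$.

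\subsection{The uniform Flaherty--Keller formula}
For $\xi\ge0$ and $\eta,c>0$ let
$$Q_n=\eta(n^3-n)+2\xi n+c,\qquad S_j=\sum_{n\ge0}\frac{(2n+1)^j}{Q_nQ_{n+1}}\quad(j=0,1,2),$$
and define
\begin{equation}\label{Phi}
\Phi(\xi,\eta,c)=\xi-\frac\eta2+\frac{4\xi c^2S_1^2}{S_2-S_0}+\frac32\eta c^2S_2-c^2\sum_{n\ge1}\frac1{nQ_n}.
\end{equation}
At $c=0$ we define $\Phi$ by continuity. We shall see that $\Phi(0,\eta,0)=\eta$ and that, for $\xi>0$,
\begin{equation}\label{Theta}
\Phi(\xi,\eta,0)=\frac{\xi}{\Theta(\omega)},\qquad
\Theta(\omega)=1+\frac1{\omega^2}-\Big(4+\frac1{\omega^2}\Big)\frac{\tanh\pi\omega}{\pi\omega},
\end{equation}
where $\omega^2=2\xi/\eta-1$. The singularities of $\Theta$ at $\omega^2=0$ and $\omega^2=-1/4$ are removable. For $\eta=0$ and $\xi>0$ we define
\begin{equation}\label{digamma}
\Phi(\xi,0,c)=\xi-cH\Big(\frac c{2\xi}\Big),\qquad H(s)=\sum_{n\ge1}\frac{s}{n(n+s)} .
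\end{equation}
Here $H(s)$ is the digamma function at $1+s$ plus Euler's constant.

\begin{theorem}\label{thm1}
Let $\partial D$ be smooth, with curvature $\kappa>0$ at $(0,\pm d_2)$, and let $\mu\le\ep_0\mu_1$. Put
\begin{equation}\label{param}
\xi_i=\frac{\sqrt{\kappa\ep}}{\pi M_i},\qquad \eta=\frac{2(\kappa\ep)^{3/2}}{3\pi\mu},\qquad c=\frac1\pi\Big(\frac1{\mu_1}+\frac1{K_1}\Big).
\end{equation}
There are constants $A_i=O(1/\mu_1)$, depending only on $D,\lambda_1,\mu_1$, such that
$$R_i=\Phi(\xi_i,\eta,c)+\frac c2\log\frac{\kappa}{4\ep}+A_i$$
is positive and
\begin{equation}\label{main}
\Big|\cE_i-\frac1{R_i}\Big|\le C\min\big\{M_i,\ \mu^{1/3}\cE_i^{2/3}\big\},\qquad i=1,2 .
\end{equation}
In particular,
$$\mu^*=\frac{L_2}{L_1}\frac1{R_1}+O(\mu),\qquad E^*=\frac E{\lambda+2\mu}\frac{L_2}{L_1}\frac1{R_2}+O(\mu).$$
One may replace $\eta$ by $0$ in $R_i$ if $C$ and $\ep_0$ are allowed to depend on a bound for $M_i/\mu$.
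\end{theorem}

\begin{remark}
Taking $\mu_1=\infty$ and $\eta=0$ gives $R_i=\xi_i$, which is Theorem 1.1 of \cite{LL}. If $\mu>\ep_0\mu_1$, a fixed divergence-free test field shows that $\cE_i=O(\mu)$. So the theorem covers all materials for which $\cE_i/\mu$ is large.

The constant $A_i$ is the regular part of a Green function of a single half-inclusion; see Lemma \ref{kernel}. The remainder $O(\mu)$ cannot be replaced by $o(\mu)$: the number $R_i$ does not depend on $L_1$, while widening the cell adds two strips whose energy is at least a fixed multiple of $\mu$. We do not claim that the exponent $2/3$ is optimal.
\end{remark}

\begin{corollary}\label{cor1}
Let $D$ be as in Theorem \ref{thm1}.

\emph{(i)} Fix the matrix, with $\lambda<\infty$, and let $\ep\to0$ and $\mu_1\to\infty$. The classical relation $\cE_i\sim\pi M_i/\sqrt{\kappa\ep}$ holds if and only if $\mu_1\sqrt\ep/|\log\ep|\to\infty$.

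\emph{(ii)} For rigid inclusions, uniformly in the Poisson's ratio of the matrix,
$$\cE_2=\frac{\pi(\lambda+2\mu)}{\sqrt{\kappa\ep}}\,\Theta(\omega)\big(1+O(\sqrt\ep)\big),\qquad \omega^2=\frac{3\mu}{(\lambda+2\mu)\kappa\ep}-1 .$$
At $\lambda=\infty$ the main term is $\frac{3\pi}2\mu(\kappa\ep)^{-3/2}$.
\end{corollary}

\subsection{An extended formula for convex inclusions}
We now allow the curvature to vanish to any order, or on a whole segment. For a field $z$ on $D_+\cup D_-$ write $[z](x)=z(x,\delta/2)-z(x,-\delta/2)$. The compliance of the inclusions under a contact load $p$ is
$$\mathcal N_i(p)=\max\Big\{2\int_Ip\,[z^{(i)}]-\int_{D_+\cup D_-}(\mathbb Ce(z),e(z)):\ z=0\text{ on }y=\pm L_2\Big\}.$$
It vanishes for rigid inclusions. Set
\begin{equation}\label{Ji}
J_i=\min\Big\{\frac1{M_i}\int_I\delta p^2+\frac1{12\mu}\int_I\delta^3p'^2+\mathcal N_i(p):\ p\in H^1_0(I),\ \int_Ip=1\Big\}.
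\end{equation}
The three terms are those suggested by the formal models \cite{DMN,CV}.

\begin{theorem}\label{thm2}
For every $D$ as in Section 1.2, and $\mu\le\ep_0\mu_1$,
$$|\cE_i-1/J_i|\le C\mu^{1/3}\cE_i^{2/3},\qquad i=1,2 .$$
Moreover $|\cE_i-1/J_i|\le CM_i$ if $i=1$, or if the inclusions are rigid, or if $\partial D$ is smooth.
\end{theorem}

\begin{corollary}\label{cor2}
For rigid inclusions, $\cE_i=M_i\int_I\delta^{-1}+O(\mu)$, with constants depending also on a bound for $M_i/\mu$. If $\lambda=\infty$, then
$\cE_2=12\mu\int_Ix^2\delta^{-3}+O(\mu^{1/3}\cE_2^{2/3})$.
\end{corollary}

For $\delta=\ep+\kappa_0|x|^m+O(|x|^{2m})$ the first statement gives the extended formula of \cite{LL}.

\subsection{Soft inclusions and holes}
Between soft inclusions the gap is a thin ligament that carries load from left to right. Let $\cE_i^\flat$ be defined as in \eqref{Ei}, but with $v=\pm\frac12\psi_i$ prescribed on $x=\pm L_1$. Put $\bar E=4K\mu/(K+\mu)\in[\mu,4\mu]$ and
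$$c^\flat=\frac{4\mu_1(K_1+\mu_1)}{\pi(K_1+2\mu_1)},\quad
\Phi_1^\flat=\Phi\Big(\frac{\bar E\sqrt{\kappa\ep}}\pi,0,c^\flat\Big),\quad
\Phi_2^\flat=\Phi\Big(0,\frac{2\bar E(\kappa\ep)^{3/2}}{3\pi},c^\flat\Big),$$
with $c^\flat=0$ for holes.

\begin{theorem}\label{thm3}
Let $D$ be as in Theorem \ref{thm1} and $\mu_1\le\ep_0\mu$. There are constants $A_i^\flat=O(\mu_1)$, depending only on $D,\lambda_1,\mu_1$, such that $R_i^\flat=\Phi_i^\flat+\frac{c^\flat}2\log\frac\kappa{4\ep}+A_i^\flat$ satisfies
\begin{equation}\label{soft}
\frac1{\cE_1^\flat}=\frac1{R_1^\flat}+O\Big(\frac1\mu\Big),\qquad
\frac1{\cE_2^\flat}=\frac1{R_2^\flat}+O\big(\mu^{-1/3}(\cE_2^\flat)^{-2/3}\big).
\end{equation}
For holes of any shape allowed in Section 1.2, \eqref{soft} holds with $1/R_1^\flat=\bar E^{-1}\int_I\delta^{-1}$ and $1/R_2^\flat=12\bar E^{-1}\int_Ix^2\delta^{-3}$.
\end{theorem}

\subsection{The square array of disks}
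The method also applies to the periodic cell problem of homogenization. Consider disks of radius $1/\kappa=(1-\ep)/2$ centered at the points of $\mathbb Z^2$, with volume fraction $f$. The least energy per cell among fields $v$ with $v-\Xi\bx$ periodic has the form
$$W^*(\Xi)=K^*(\Xi_{11}+\Xi_{22})^2+G_1^*(\Xi_{12}+\Xi_{21})^2+G_2^*(\Xi_{11}-\Xi_{22})^2 .$$
The next result is an elastic counterpart of the formula of \cite{MPM}. Its constants are absolute.

\begin{theorem}\label{thm4}
\emph{(i)} Let $\mu\le\ep_0\mu_1$. Put $T_i=2\Phi(\xi_i,\eta,c)-c\log(\kappa\ep)$ and $e_i=\min\{M_i,\mu^{1/3}(G_i^*)^{2/3}\}$. Then
$$G_i^*=\frac1{T_i-1/K_1}+O(e_i),\qquad i=1,2.$$
If $K$ and $K_1$ are not both infinite, then with $s_1=T_2-4c$ and $s_2=(1-f)(1/K-1/K_1)$,
\begin{equation}\label{gass}
K^*=\Big(\frac1{K_1}+\frac{s_1s_2}{s_1+s_2}\Big)^{-1}+O(e_2).
\end{equation}

\emph{(ii)} Let $\mu_1\le\ep_0\mu$. Put $T_i^\flat=\frac12\Phi_i^\flat-\frac14c^\flat\log(\kappa\ep)$, $\nu_1=\mu_1^2/(K_1+2\mu_1)$ and $\nu_2=c^\flat K_1/\mu_1$, with $\nu_1=\nu_2=0$ for holes. Then
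\begin{gather*}
\frac1{G_2^*}=\frac1{T_1^\flat+\nu_1}+O\Big(\frac1\mu\Big),\qquad
\frac1{K^*}=\frac1{T_1^\flat-\nu_1+\nu_2}+O\Big(\frac1\mu\Big),\\
\frac1{G_1^*}=\frac1{T_2^\flat+\nu_1}+O\big(\mu^{-1/3}(G_1^*)^{-2/3}\big).
\end{gather*}
\end{theorem}

Formula \eqref{gass} has the form of Gassmann's relation \cite{Ga}, with the matrix in the role of the pore fluid.

\subsection{Outline of the proofs}
To treat stiff and soft inclusions together, we use the energy densities
$$W(\Xi)=\alpha(\Xi_{11}+\Xi_{22})^2+\beta(\Xi_{21}-\Xi_{12})^2+\gamma\big[(\Xi_{11}-\Xi_{22})^2+(\Xi_{12}+\Xi_{21})^2\big],$$
evaluated at $\Xi=\nabla v$, where
\begin{equation}\label{class}
0\le\beta\le3\gamma,\qquad \alpha-\beta\ge(\beta+\gamma)/3 .
\end{equation}
Elasticity is the case $(\alpha,\beta,\gamma)=(K,0,\mu)$. The inclusions have a density $W_1$ of the same class, with coefficients $(\alpha_1,\beta_1,\gamma_1)$ and $\gamma\le\ep_0\gamma_1$. We prove Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor2} in this generality. There $\mu$ is replaced by $\beta+\gamma$, $M_2$ by $\alpha+\gamma$, and $c$ by
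\begin{equation}\label{Lambda}
c=\frac1\pi\Big(\frac1{\Lambda_+}+\frac1{\Lambda_-}\Big),\quad
\Lambda_+=\frac{4(\alpha_1+\gamma_1)(\beta_1+\gamma_1)}{\alpha_1+\beta_1+2\gamma_1}-2\gamma_1,\quad \Lambda_-=2\gamma_1 .
\end{equation}
By \eqref{class}, $\Lambda_\pm$ and $1/c$ are comparable to $\gamma_1$. In elasticity $1/\Lambda_+=1/(2\mu_1)+1/K_1$, in agreement with \eqref{param}.

We normalize $\beta+\gamma=1$. Then
\begin{equation}\label{null}
W(\Xi)=\widetilde W(\Xi)+2(\beta-\gamma)\det\Xi,\qquad \widetilde W(\Xi)=|\Xi|^2+(M_2-1)(\tr\Xi)^2 .
\end{equation}
The determinant is a null Lagrangian and will contribute only to the error; compare the translations in \cite{CLM}. The stress of $\widetilde W$ need not be symmetric, which makes equilibrium fields easy to write down.

Fix $i$ and put $a=1/M_i\in[0,1]$, $b=1/12$, $\theta=1-a$. For $p\in H_0^1(I)$ define on $\Omega_r$
$$\Gamma_p=\begin{pmatrix}0&p\\0&0\end{pmatrix}\ \ (i=1),\qquad
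\Gamma_p=\begin{pmatrix}0&-\theta yp'\\0&ap\end{pmatrix}\ \ (i=2).$$
The $\widetilde W$-stress of $\Gamma_p$ is $\Gamma_p+\theta p\,\Id$, and its rows are divergence free. Hence
\begin{equation}\label{load}
\int_{\Omega_r}(\Gamma_p+\theta p\,\Id):\nabla z=\cF^\theta_p(z),\qquad
\cF_p^\vartheta(z):=\int_I\Big(p\,[z^{(i)}]-\vartheta(\delta p)'\{z^{(1)}\}\Big),
\end{equation}
where $\{z\}$ is the mean of the traces on the two arcs.

Let $X$ be the space of fields of finite energy on $D_+\cup D_-$ that vanish on $y=\pm L_2$, and let $\cD$ be the bilinear form of $\int W_1$. For $\vartheta\in\{0,\theta\}$ define $U_p^\vartheta\in X$ by $\cD(U_p^\vartheta,z)=\cF_p^\vartheta(z)$ for all $z\in X$, and let
\begin{equation}\label{Jtheta}
J^\vartheta=\min\Big\{a\int_I\delta p^2+b\int_I\delta^3p'^2+\cD(U_p^\vartheta,U_p^\vartheta):\ p\in H^1_0(I),\ \int_Ip=1\Big\}.
\end{equation}
Thus $J^0=J_i$. When $\vartheta$ is fixed, $p$ denotes the unique minimizer, and we write
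$$J=J^\vartheta,\qquad U=\pm\tfrac12J\psi_i-U_p^\vartheta\ \text{ in }D_\pm,\qquad \err=\min\{M_iJ^2,J^{4/3}\}.$$
The main step is to construct an auxiliary function whose gradient is close to $\Gamma_p$.

\begin{prop}\label{prop}
Let $\vartheta=\theta$. There is $u\in H^1(\Omega_r;\R^2)$, equal to $U$ on both arcs, such that
$$\int_{\Omega_r}\widetilde W(\nabla u-\Gamma_p)\lesssim\err .$$
\end{prop}

Like the auxiliary functions of \cite{LL,LX}, $u$ is a Keller function plus a correction that is quadratic across the gap. Here the amplitudes come from the minimizer of \eqref{Jtheta}. The hypercircle argument of Prager and Synge \cite{PS} then determines the energy up to $O(\err)$.

Section 2 proves Proposition \ref{prop} and Theorem \ref{thm2}. In Section 3 we solve the one-dimensional problem for a parabolic gap and obtain Theorem \ref{thm1}. Section 4 treats soft inclusions and the square array.

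\section{Proof of Theorem \ref{thm2}}

Integrals without a domain are over $I$. We write $\|\cdot\|$ for the norm of $L^2(I)$ and $\|\cdot\|_s$ for that of $H^s(\R)$, functions on $I$ being extended by zero.

Besides Korn's inequality and the trace theorem we use Bogovski\u\i's theorem \cite[Section III.3]{Gal}. It states that on a bounded Lipschitz domain every $g\in L^2$ of mean zero equals $\dv z$ for some $z\in H_0^1$ with $\|\nabla z\|_{L^2}\le C\|g\|_{L^2}$. If the domain is star-shaped with respect to a disk, $C$ depends only on the ratio of its diameter to the radius of the disk. The condition on the mean can be dropped if $z$ is allowed to be nonzero on a fixed boundary arc.

These facts give two properties of the inclusions.
\begin{itemize}
\item[(P1)] $\|z\|_{H^1}^2\lesssim c\,\cD(z,z)$ for $z\in X$.
\item[(P2)] For every even $\varphi\in H^{1/2}(\R)$ there is $z\in X$, equal to $\pm\frac12\varphi\psi_i$ on the two arcs over $I$, with $\cD(z,z)\lesssim c^{-1}\|\varphi\|_{1/2}^2$.
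\end{itemize}
For (P2) one takes a divergence-free extension, letting the flux leave through the rest of the arc. For rigid inclusions $c=0$ and $U_p^\vartheta=0$, and neither property is needed.

\subsection{Some elementary estimates}
In this subsection $\vartheta\in\{0,\theta\}$. By uniqueness $p$ is even. Therefore $U^{(i)}$ is even in $x$ and odd in $y$, and the other component is odd in $x$ and even in $y$. Since $0\le\delta''\lesssim1$ on $I$ and $\delta'(0)=0$,
\begin{equation}\label{slope}
\delta'^2\lesssim\delta\lesssim\ep+x^2 .
\end{equation}

\begin{lemma}\label{basic}
We have $c\lesssim J\lesssim\sqrt{\ep_0}$, \ $c\|p\|_{-1/2}^2\lesssim J$, \ and \ $\|U\|_{H^1(D_\pm)}\lesssim J$.
\end{lemma}

\begin{proof}
Test \eqref{Jtheta} with a bump of mass one and width $\ell=\sqrt{\ep_0}$. By \eqref{slope} and (P1), $J\lesssim\ell+\ell^3+c/\ell\lesssim\sqrt{\ep_0}$. With $z$ from (P2),
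$$\int p\varphi=\cF_p^\vartheta(z)=\cD(U_p^\vartheta,z)\lesssim(J/c)^{1/2}\|\varphi\|_{1/2}.$$
This is the second assertion. Since $1=\int p\lesssim\|p\|_{-1/2}$, it also gives $c\lesssim J$. Finally, (P1) gives $\|U_p^\vartheta\|_{H^1}^2\lesssim cJ\lesssim J^2$.
\end{proof}

In particular $J^2\le\err$. We next split the trace of $U$ on the upper arc into a smooth part and a small part. Fix $\tau>0$ so small that the segments below lie in $D_+$, and set
$$\bar U(x)=\int_0^1U\big(x,\tfrac\delta2+s\tau\delta\big)\,ds,\qquad \hat U(x)=U\big(x,\tfrac\delta2\big)-\bar U(x).$$
The Poincar\'e and Cauchy--Schwarz inequalities on these segments and the trace theorem give
\begin{equation}\label{split}
\int\Big(\frac{|\hat U|^2}\delta+\delta|\bar U'|^2+|\bar U|^2\Big)\lesssim\|U\|^2_{H^1(D_+)}\lesssim J^2 .
\end{equation}

The Euler--Lagrange equation of \eqref{Jtheta} is
\begin{equation}\label{EL}
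a\int\delta ph+b\int\delta^3p'h'=J\int h-\cF_h^\vartheta(U_p^\vartheta)=\cF_h^\vartheta(U),\qquad h\in H_0^1(I).
\end{equation}
Put
\begin{gather*}
q=b\delta^3p'+\vartheta\delta\hat U^{(1)},\qquad m=\delta(\bar U^{(1)})'-\delta'\hat U^{(1)},\\
w_0=2\hat U^{(i)}+\vartheta m,\qquad w_1=2\bar U^{(i)} .
\end{gather*}
Recall that $\vartheta=0$ when $i=1$. By the parities of $U$, the function $q$ is odd and \eqref{EL} reads
\begin{equation}\label{ode}
a\delta p-q'=w_0+w_1 .
\end{equation}
In particular $q\in H^1(I)$. By \eqref{split},
\begin{equation}\label{w}
\int\Big(\frac{w_0^2+m^2}\delta+\delta w_1'^2+w_1^2+\frac{(q-b\delta^3p')^2}{\delta^3}\Big)\lesssim J^2 .
\end{equation}
Write $B=\int\delta^3p'^2$ and $B_1=\int\delta^4p'^2$. By \eqref{Jtheta}, $B\lesssim J$.

\begin{lemma}\label{oned}
We have
\begin{gather}
a\|\delta p\|^2+B_1\lesssim J\|\delta p\|+J^2,\qquad a\|\delta p\|+\sup_I|q|\lesssim J,\label{e1}\\
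aB+\int\frac{q'^2}\delta+\int\frac{q^2\delta'^2}{\delta^3}\lesssim\err .\label{e2}
\end{gather}
\end{lemma}

\begin{proof}
Let $N=-\int\delta^3\delta'pp'=\frac12\int(\delta^3\delta')'p^2$. By convexity $N\ge\frac32\int\delta^2\delta'^2p^2$. Cauchy--Schwarz then gives $N\le(\frac23N)^{1/2}B_1^{1/2}$, so $N\le\frac23B_1$. Consequently
$$\int\delta^3p'(\delta p)'=B_1-N\ge\tfrac13B_1,\qquad \|\delta(\delta p)'\|^2\lesssim B_1.$$
Multiplying \eqref{ode} by $\delta p$ and using \eqref{w}, we get
$$a\|\delta p\|^2+B_1\lesssim J\|\delta p\|+JB_1^{1/2}.$$
This proves the first estimate in \eqref{e1}, and hence $a\|\delta p\|\lesssim J$. Now \eqref{ode} gives $\|q'\|\lesssim J$. As $q$ is odd, $\sup|q|\lesssim J$.

Next multiply \eqref{ode} by $-q'/\delta$ and integrate by parts:
$$a\int p'q+\int\frac{q'^2}\delta=-\int\frac{w_0q'}\delta+\int q\Big(\frac{w_1}\delta\Big)'-\frac{qw_1}\delta\Big|_{-r}^r .$$
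By \eqref{w} and \eqref{slope},
$$\int p'q=bB+O(J\sqrt B),\qquad \|\delta^{-3/2}q\|\lesssim\sqrt B+J,\qquad \|\delta^{3/2}(w_1/\delta)'\|\lesssim J.$$
The boundary term is $O(J^2)$, because $\delta\gtrsim1$ for $|x|\ge r_0$. Hence
$$aB+\int\frac{q'^2}\delta\lesssim J^2+J\sqrt B .$$
It follows that $a\sqrt B\lesssim J$. Since also $B\lesssim J$, the right side is $O(\min\{M_iJ^2,J^{3/2}\})$.

By \eqref{slope}, \eqref{w} and \eqref{e1}, the last integral in \eqref{e2} is $\lesssim B_1+J^2\lesssim M_iJ^2$. For the other bound, split it at the level $\delta=s:=J^{1/3}$. It is at most a constant times
$$s\int\frac{q^2}{\delta^3}+J^2\int_{\{\delta>s\}}\frac{|\delta'|}{\delta^{5/2}}\lesssim sJ+J^2s^{-3/2}\lesssim J^{4/3}.$$
This proves \eqref{e2}.
\end{proof}

\subsection{Proof of Proposition \ref{prop}}
For $0<y<\delta/2$ let
$$Z(x,y)=\frac{2y}\delta\Big(U\big(x,\tfrac\delta2+\tau(\delta-2y)\big)-\bar U(x)\Big),$$
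and extend $Z$ to $y<0$ with the parities of $U$. Then $Z=\hat U$ on the upper arc and $Z=0$ on $y=0$. Poincar\'e's inequality on vertical segments gives $\int_{\Omega_r}(|\nabla Z|^2+|Z|^2/\delta^2)\lesssim J^2$. The function $q_0(x)=\int_{-\delta/2}^{\delta/2}Z^{(1)}dy$ therefore satisfies, in view of \eqref{split},
\begin{equation}\label{q0}
\int\Big(\frac{q_0^2}{\delta^3}+\frac{q_0'^2}\delta\Big)\lesssim J^2 .
\end{equation}
We define
\begin{align*}
\tilde u&=\Big(\frac{2y}\delta\bar U^{(1)},\ \bar U^{(2)}\Big)+Z&&(i=1),\\
\tilde u&=\Big(\bar U^{(1)}+\frac{6(q-q_0)}{\delta^3}\Big(\frac{\delta^2}4-y^2\Big),\ \frac{2y}\delta\bar U^{(2)}\Big)+Z&&(i=2).
\end{align*}
In both cases $\tilde u=U$ on the arcs.

Consider the derivatives of $\tilde u-Z$. By \eqref{ode}, the $y$-derivative of its $i$-th component is
$$w_1/\delta=ap-(q'+w_0)/\delta.$$
For $i=2$, the $y$-derivative of its first component is
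$$-\theta yp'-ayp'+O\big((|q-b\delta^3p'|+|q_0|)/\delta^2\big).$$
The $x$-derivatives are bounded by a constant times
$$|\bar U'|+\frac{|\bar U||\delta'|}\delta+\frac{|q'|+|q_0'|}\delta+\frac{(|q|+|q_0|)|\delta'|}{\delta^2}.$$
Integration in $y$ gives a factor $\delta$. So \eqref{slope}, \eqref{split}, \eqref{w}, \eqref{e2} and \eqref{q0} yield
\begin{equation}\label{mis}
\int_{\Omega_r}|\nabla\tilde u-\Gamma_p|^2\lesssim\err .
\end{equation}

It remains to treat $g=\dv\tilde u-\tr\Gamma_p$, which has the possibly infinite weight $M_2-1$. Let $\bar g(x)$ be its mean over the vertical section. For $i=1$, $g$ is odd in $y$, so $\bar g=0$. For $i=2$,
$$\int_{-\delta/2}^{\delta/2}\dv\tilde u\,dy=q'+m+2\bar U^{(2)}+2\hat U^{(2)}=a\delta p+(1-\theta)m$$
by \eqref{ode} with $\vartheta=\theta$. Thus $\bar g=am/\delta$.

Cut $\Omega_r$ by vertical lines into cells whose widths are comparable to a small fixed multiple of the local value of $\delta$. Each cell is star-shaped with respect to a disk of radius comparable to its diameter, and $g-\bar g$ has mean zero on it. On each cell, subtract from $\tilde u$ the Bogovski\u\i\ solution of $\dv z=g-\bar g$. The resulting field $u$ still satisfies \eqref{mis}, and
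\begin{equation}\label{divu}
\dv u-\tr\Gamma_p=0\quad(i=1),\qquad \dv u-\tr\Gamma_p=am/\delta\quad(i=2).
\end{equation}
In the second case $(M_2-1)a^2\int m^2/\delta\lesssim J^2$. If $M_2=\infty$, then $\dv u=\tr\Gamma_p=0$. \qed

\subsection{The energy}
\begin{lemma}\label{energy}
For $\vartheta=\theta$ we have $J^2\cE_i=J+O(\err)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ equal $\Gamma_p$ in $\Omega_r$, $\nabla U$ in $D_\pm$, and zero elsewhere.

\emph{Step 1: extension of $u$.} On $\Omega_r\setminus\Omega_{r_0}$ we have $\delta\gtrsim1$. There $\|\Gamma\|_{L^2}\lesssim J$ by \eqref{w} and \eqref{e1}, and hence $\|u\|_{H^1}^2\lesssim\err$. The set $\mathcal O=\Omega\cap\{|x|>r_0\}$ consists of two uniformly Lipschitz domains. The field $U$ equals $\pm\frac12J\psi_i$ on the straight sides of $D_\pm$. So it has an extension to $\mathcal O$ that takes these values on $y=\pm L_2$ and has $H^1$ norm $O(J)$.

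Glue this extension to $u$ by an even cutoff $\chi\in C_c^\infty(I)$ with $\chi=1$ on $[-r_0,r_0]$. Then correct the divergence in $\mathcal O$ to $\tr\Gamma$, using a field that vanishes on $\partial\mathcal O$ except on $x=\pm L_1$. We obtain $u\in H^1(Y)$, equal to $U$ in $D_\pm$ and to $\pm\frac12J\psi_i$ on $y=\pm L_2$, with
\begin{equation}\label{glob}
\langle\nabla u-\Gamma,\nabla u-\Gamma\rangle+\|u\|^2_{H^1(Y\setminus\Omega_{r_0})}\lesssim\err .
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the bilinear form of $\int_\Omega\widetilde W+\int_{D_+\cup D_-}W_1$.

\emph{Step 2: equilibrium.} Let $z$ have finite energy and equal $\pm\frac12t\psi_i$ on $y=\pm L_2$. By \eqref{load},
\begin{equation}\label{equil}
\langle\Gamma,\nabla z\rangle=\cF_p^\theta(z)-\cD\big(U_p^\theta,z\mp\tfrac12t\psi_i\big)=t\int p=t .
\end{equation}
Also $\langle\Gamma,\Gamma\rangle=J-(1-\theta^2)bB=J+O(\err)$ by \eqref{e2}. Therefore
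$$\langle\nabla u,\nabla u\rangle=2\langle\Gamma,\nabla u\rangle-\langle\Gamma,\Gamma\rangle+\langle\nabla u-\Gamma,\nabla u-\Gamma\rangle=J+O(\err).$$

\emph{Step 3: the null Lagrangian.} By \eqref{null}, the true energy form is
$$\cA(u,z)=\langle\nabla u,\nabla z\rangle+(\beta-\gamma)\int_\Omega\cof\nabla u:\nabla z .$$
The integral of $\cof\nabla u:\nabla z$ over all of $Y$ depends only on the traces on $\partial Y$. In that integral we may multiply $u$ by a cutoff that equals $1$ near $\partial Y$ and $0$ on $\Omega_{r_0}$. Subtracting the integrals over $D_\pm$ and using \eqref{glob}, we get
$$\Big|\int_\Omega\cof\nabla u:\nabla z\Big|\lesssim\sqrt\err\,\|\nabla z\|_{L^2(Y)},\qquad \Big|\int_\Omega\det\nabla u\Big|\lesssim\err .$$
Hence $\cA(u,u)=J+O(\err)$.

Let $v_i$ be the minimizer in \eqref{Ei} and $z=u-Jv_i$. This field vanishes on $y=\pm L_2$. Korn's inequality on the rectangle $Y$ gives $\|\nabla z\|^2_{L^2(Y)}\lesssim\cA(z,z)$, and so $\langle\nabla z,\nabla z\rangle\lesssim\cA(z,z)$. By \eqref{equil} with $t=0$,
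$$\cA(z,z)=\cA(u,z)=\langle\nabla u-\Gamma,\nabla z\rangle+O\big(\sqrt\err\,\|\nabla z\|_{L^2(Y)}\big)\lesssim\sqrt{\err\,\cA(z,z)} .$$
Thus $J^2\cE_i=\cA(u,u)-\cA(z,z)=J+O(\err)$.
\end{proof}

\subsection{Removal of the tangential load}
If $i=1$ or the inclusions are rigid, then $J^\theta=J_i$. In the remaining case we need two more lemmas.

\begin{lemma}\label{interp}
For all $t>0$,
$$\|\delta p\|_{1/2}^2\lesssim\frac1t\int\delta p^2+tB,\qquad \int\delta p^2\lesssim t^2B+\frac1t\|p\|_{-1/2}^2 .$$
\end{lemma}

\begin{proof}
By convexity $(\delta^2\delta')'\ge2\delta\delta'^2$ and $(x\delta^3)'\ge\delta^3$. Multiplying by $p^2$ and integrating by parts gives the Hardy inequality
\begin{equation}\label{hardy}
\int(\delta\delta'^2+\delta^3)p^2\lesssim B .
\end{equation}
Extend $\delta p$ to the upper half-plane by $\delta p\,(1-y/(t\delta))_+$. The squared $H^1$ norm of this extension is
$\lesssim t^{-1}\int\delta p^2+tB+t\int(\delta\delta'^2+\delta^3)p^2$. This proves the first estimate.

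For the second, the set $\{|\delta'|>1/t\}$ contributes $O(t^2B)$ by \eqref{hardy}. Cover $(0,r)$ by the intervals $I_j=(x_j,x_{j+1})$, where $x_0=0$ and $x_{j+1}=x_j+t\delta(x_j)$. On $I_j$ we have $\delta\ge\delta(x_j)$. At the points of $I_j$ where $\delta'\le1/t$, convexity gives $\delta\le2\delta(x_j)$.

For $I_j\subset I$, let $\varphi_j$ be a fixed nonnegative bump of height one, rescaled to $I_j$. Poincar\'e's inequality gives
$$\delta(x_j)\int_{I_j}p^2\lesssim t^2\int_{I_j}\delta^3p'^2+\frac1t\Big(\int p\varphi_j\Big)^2 .$$
On the last interval the second term is not needed, since $p(r)=0$. The $\varphi_j$ have extensions of bounded $H^1$ norm supported in the disjoint squares over the $I_j$. Hence $\|\sum c_j\varphi_j\|_{1/2}^2\lesssim\sum c_j^2$, and by duality $\sum(\int p\varphi_j)^2\lesssim\|p\|_{-1/2}^2$. Sum over $j$ and treat $(-r,0)$ in the same way.
\end{proof}

\begin{lemma}\label{kernel}
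Let $\partial D$ be smooth. Clamp $D_+$ on its straight side, and apply a force $F(x)\,dx$ to its arc over $I$. Then the displacement of that arc is $\int\mathcal G(x,x')F(x')\,dx'$, where
\begin{equation}\label{G}
\mathcal G(x,x')=-\frac c2\log|x-x'|\,\Id+c'\sgn(x-x')\begin{pmatrix}0&-1\\1&0\end{pmatrix}+\frac12k(x,x')
\end{equation}
and $|c'|+\|k\|_{C^4(I\times I)}\lesssim c$. We set $A_i=k_{ii}(0,0)$.
\end{lemma}

\begin{proof}
Identify vectors with complex numbers. Then
$$W_1(\nabla u)=4\big[\alpha_1(\operatorname{Re}\partial u)^2+\beta_1(\operatorname{Im}\partial u)^2+\gamma_1|\bar\partial u|^2\big].$$
Put $s=\alpha_1\operatorname{Re}\partial u+\ii\beta_1\operatorname{Im}\partial u$; if $\alpha_1=\infty$, its real part is a Lagrange multiplier. Equilibrium means that $s+\gamma_1\partial u$ is holomorphic. The traction on a boundary with outer normal $n$ is
\begin{equation}\label{trac}
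2(ns+\gamma_1\bar n\,\bar\partial u).
\end{equation}

Let $x'$ range over an interval $I'$ slightly larger than $I$. Let $\zeta$ be the complex position relative to the point of the arc over $x'$. For a force $F$, and with $\tau_1=(\alpha_1-\beta_1)/(\alpha_1+\beta_1+2\gamma_1)$, consider the Flamant-type field
$$u_{x'}=-\frac1{2\pi}\Big(\frac F{\Lambda_+}\log\zeta+\frac F{\Lambda_-}\overline{\log\zeta}-\frac{\tau_1\bar F}{\Lambda_+}\frac\zeta{\bar\zeta}\Big).$$
The cut of the logarithm points downward. For this field $s+\gamma_1\partial u$ is a constant multiple of $1/\zeta$, and \eqref{trac} equals
$$-\frac1\pi\frac{n\cdot\zeta}{|\zeta|^2}\Big(F+\frac{2\gamma_1\tau_1}{\Lambda_+}\bar F\frac\zeta{\bar\zeta}\Big).$$
On a small half-circle about $\zeta=0$, with $n=-\zeta/|\zeta|$, this has resultant $F$. On the arc it is a smooth function of both points, with derivatives $O(|F|)$.

The response to a point force is therefore $u_{x'}$ minus a corrector. The corrector has this smooth traction on the arc and equals $u_{x'}$ on the straight side. Lifting the latter data by a divergence-free field and using (P1), we see that each $x'$-derivative of the corrector is $O(c|F|)$ in $H^1(D_+)$.

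On the arc, $\zeta/(x-x')$ is smooth and has real part $1$. Taking traces we obtain \eqref{G}, with $\|\partial_{x'}^jk\|_{L^2(I'\times I')}\le C_jc$ for every $j$. Reciprocity gives $k(x,x')=k(x',x)^T$, so the same bounds hold for $\partial_x^jk$. Interior estimates for the elliptic operator $\partial_x^{2j}+\partial_{x'}^{2j}$ give the $C^4$ bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{energy}, with $J=J^\theta$,
$$\cE_i=1/J+O\big(\min\{M_i,J^{-2/3}\}\big).$$
Since $J$ is small, $\cE_i$ is comparable to $1/J$. It remains to show, for $i=2$ and $c>0$, that
\begin{equation}\label{JJ}
|J^\theta-J^0|\lesssim J^{4/3},\qquad\text{and}\quad |J^\theta-J^0|\lesssim M_2J^2\ \text{ if $\partial D$ is smooth}.
\end{equation}

Let $p$ be the minimizer for either value of $\vartheta$, let $J=J^\vartheta$, and put $V=U_p^0-U_p^\theta$. Then $\cD(V,z)=\theta\int(\delta p)'\{z^{(1)}\}$, so (P1) gives $\cD(V,V)\lesssim c\|\delta p\|_{1/2}^2$. Using $p$ in the other problem, we see that the other minimum is at most
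$$J+2|\cD(U_p^\vartheta,V)|+\cD(V,V).$$
Lemmas \ref{basic} and \ref{interp}, with $t=c^{-1/3}$, give
$$\cD(V,V)\lesssim c\big(tB+t^{-2}\|p\|_{-1/2}^2\big)\lesssim c^{2/3}J\lesssim J^{5/3}.$$
Hence $|\cD(U_p^\vartheta,V)|\lesssim J^{4/3}$. This holds for both values of $\vartheta$, so the two minima are comparable and the first bound in \eqref{JJ} follows.

Now let $\partial D$ be smooth. Since $\int\delta p^2\le M_2J$, Lemma \ref{interp} with $t=1$ gives $\cD(V,V)\lesssim cM_2J\lesssim M_2J^2$. By \eqref{G}, the derivative of the first component of $U_p^0$ along the arc is $O(c|p|+c\|p\|_{-1/2})=O(c|p|+J)$. Therefore, by \eqref{e1},
$$|\cD(U_p^0,V)|\lesssim c\int\delta p^2+J\|\delta p\|\lesssim M_2J^2 .$$
The same bound holds for $\cD(U_p^\theta,V)=\cD(U_p^0,V)-\cD(V,V)$. This completes the proof of \eqref{JJ}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
For rigid inclusions, \eqref{ode} reads $a\delta p-q'=J$ with $q=b\delta^3p'$. Let $M_i$ be bounded and $p_*=\delta^{-1}/\int\delta^{-1}$. Multiplying by $p-p_*$, which has mean zero, gives $a\int\delta(p-p_*)^2=\int q'(p-p_*)$. By Cauchy--Schwarz and \eqref{e2},
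$$J-\frac a{\int\delta^{-1}}=a\int\delta(p-p_*)^2+bB=O(J^2).$$
If $a=0$, then $q=-Jx$ and $1=-\int xp'=12J\int x^2\delta^{-3}$. Both statements now follow from Theorem \ref{thm2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section $\vartheta=0$, $J=J_i$ and $\delta_0=\ep+\kappa x^2$. On $I$ the functions $\delta$ and $\delta_0$ are comparable, and $|\delta-\delta_0|\lesssim x^4\lesssim\delta^2$. Define
$$\cB(g,h)=a\int_\R\delta_0gh+b\int_\R\delta_0^3g'h'-c\iint_{\R^2}\log|x-x'|\,g(x)h(x').$$
Let $\cJ$ be the infimum of $\cB(g,g)$ over even, compactly supported $g\in H^1(\R)$ with $\int_\R g=1$.

\subsection{Reduction to a parabolic gap}
\begin{lemma}\label{compare}
We have $J=\cJ+A_i+O(\err)$. If $M_i$ is bounded, this remains true with $b$ replaced by $0$ in $\cB$, with constants depending on the bound.
\end{lemma}

\begin{proof}
Since $(x\delta_0^2)'\ge\delta_0^2$ and $x^2\lesssim\delta_0$, integration by parts gives
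\begin{equation}\label{hardy2}
\int_\R\delta_0^2h^2\lesssim\int_\R\delta_0^3h'^2
\end{equation}
for compactly supported $h$. So $\|\delta p\|\lesssim\sqrt J$. Together with \eqref{e1}, this yields
\begin{equation}\label{small}
J\|\delta p\|+a\|\delta p\|^2+B_1\lesssim\err .
\end{equation}

By Lemma \ref{kernel}, $\mathcal N_i$ has the kernel $-c\log|x-x'|+k_{ii}$, and $\|k_{ii}\|_{C^4}\lesssim J$. Against even functions we may replace $k_{ii}$ by its even part in each variable. This part has the form
$$A_i+x^2k_1(x)+x'^2k_1(x')+x^2x'^2k_2(x,x'),\qquad |A_i|+|k_1|+|k_2|\lesssim J.$$
Thus for even $h$ on $I$,
\begin{equation}\label{kph}
\iint k_{ii}(x,x')p(x)h(x')=\big(A_i+O(J\|\delta p\|)\big)\int h+O(J\|\delta h\|).
\end{equation}
Taking $h=p$ and using \eqref{small}, we find $\cB(p,p)+A_i=J+O(\err)$. It remains to show that $\cJ\ge\cB(p,p)-C\err$.

Let $h\in H^1(\R)$ be even and compactly supported, with $\int_\R h=0$. Its logarithmic energy is nonnegative, so
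$$N^2:=a\int_\R\delta_0h^2+b\int_\R\delta_0^3h'^2\le\cB(h,h).$$
By \eqref{hardy2},
\begin{equation}\label{tail}
\|\delta h\|+\int_{|x|>r_0}\log(2+|x|)\,|h|\lesssim N .
\end{equation}
With the cutoff $\chi$ of Section 2.3 we have $|\int\chi h|=|\int_\R(1-\chi)h|\lesssim N$. Insert $\chi h$ in \eqref{EL} and use \eqref{kph} and \eqref{small}. This gives
$$|\cB(p,\chi h)|\lesssim JN+a\int\delta^2|p||h|+\int\delta^4|p'||(\chi h)'|\lesssim\sqrt\err\,N .$$
The local terms of $\cB(p,(1-\chi)h)$ involve only $r_0<|x|<r$, and are $O(\sqrt\err\,N)$ by \eqref{small}. For $|x|>r_0$, the evenness of $p$ gives
$$\int\log|x-x'|\,p(x')\,dx'=\log|x|+\frac12\int\log\Big|1-\frac{x'^2}{x^2}\Big|\,p(x')\,dx'=\log|x|+O(\|\delta p\|).$$
By \eqref{tail} the nonlocal term is then $O(cN)=O(JN)$. Altogether $|\cB(p,h)|\lesssim\sqrt\err\,N$, and
$$\cB(p+h,p+h)\ge\cB(p,p)-C\sqrt\err\,N+N^2\ge\cB(p,p)-C\err .$$

Suppose now that $M_i$ is bounded and $b$ is dropped from $\cB$ and $N$. Then \eqref{tail} follows directly from Cauchy--Schwarz. The only new error terms are $bB$ and $b\int\delta^3p'(\chi h)'=-\int q'\chi h$. By \eqref{e2} they are $O(\err)$ and $O(\sqrt\err\,N)$, respectively.
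\end{proof}

\subsection{Solution of the parabolic problem}
\begin{lemma}\label{solve}
Let $\xi=a\sqrt{\kappa\ep}/\pi$ and $\eta=8b(\kappa\ep)^{3/2}/\pi$, where $b=0$ is allowed if $a>0$. Then
$$\cJ=\Phi(\xi,\eta,c)+\frac c2\log\frac\kappa{4\ep}.$$
Moreover \eqref{Theta} holds, $\Phi(0,\eta,0)=\eta$, and $\Phi(\xi,\eta,0)\le\frac32\xi+\eta$.
\end{lemma}

\begin{proof}
\emph{Step 1: Fourier variables.} Put $\ell=\sqrt{\ep/\kappa}$ and $x=\ell\cot(t/2)$ for $0<t<2\pi$. Write a competitor as
$$g=\frac{\sin^2(t/2)}{\pi\ell}P(t),\qquad P=1+2\sum_{n\ge1}p_n\cos nt .$$
Then $g\,|dx|=P\,dt/2\pi$ and $\delta_0=\ep/\sin^2(t/2)$. Denoting means over $t$ by a bar, we find
\begin{align*}
a\int_\R\delta_0g^2&=\xi\,\overline{P^2},\\
b\int_\R\delta_0^3g'^2&=\frac\eta2\,\overline{\big(P'+P\cot\tfrac t2\big)^2}=\frac\eta2\,\overline{\Big(P'^2-P^2+\frac{3P^2}{2\sin^2(t/2)}\Big)}.
\end{align*}
Also
$$-\log|x-x'|=-\log2\ell+\sum_{n\ge1}\frac{\cos n(t-t')-\cos nt-\cos nt'}n .$$
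Expand $P=-4\sin\frac t2\sum_{n\ge0}g_n\sin(n+\frac12)t$. Then $g_0=-\frac12$ and $p_n=g_{n-1}-g_n$, and the mean of $P^2/\sin^2(t/2)$ is $8\sum g_n^2$. Hence
\begin{equation}\label{seq}
\cB(g,g)+c\log2\ell=\xi-\frac\eta2+\sum_{n\ge1}\frac{Q_np_n^2-2cp_n}n+6\eta\sum_{n\ge0}g_n^2 .
\end{equation}

If $\eta=0$, we may minimize over all $(p_n)\in\ell^2$, by density. The minimum is attained at $p_n=c/Q_n$ and equals \eqref{digamma}.

If $\eta>0$, density and Hardy's inequality allow all even $P\in H_0^1(0,2\pi)$ of mean one. These correspond to the sequences with $g_0=-\frac12$, $(g_n)\in\ell^2$ and $(np_n)\in\ell^2$. On this set \eqref{seq} is coercive. So it has a minimizer, and the minimum is continuous in $c\ge0$.

\emph{Step 2: the recurrence.} Let $\eta,c>0$. For the minimizer put $y_n=(Q_np_n-c)/n$ for $n\ge1$, and $y_0=y_1-3\eta$. The Euler--Lagrange equations and the definition of $y_0$ say that $y_{n+1}-y_n=-6\eta g_n$ for $n\ge0$. With $\Delta^2$ the centered second difference, this gives
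$$Q_n\Delta^2y_n=6\eta Q_np_n=6\eta(ny_n+c),\qquad n\ge1 .$$
The key observation is that $\Delta^2Q_n=6\eta n$, so that $Q_n$ itself solves the homogeneous recurrence. Thus $Q_n\Delta^2y_n-y_n\Delta^2Q_n=6\eta c$. Summing, we get
$$Q_ny_{n+1}-Q_{n+1}y_n=3\eta c(2n+1)-2\xi y_0,\qquad n\ge0 .$$
Since $y_n/Q_n\to0$, a second summation gives
\begin{equation}\label{yn}
\frac{y_n}{Q_n}=\sum_{j\ge n}\frac{2\xi y_0-3\eta c(2j+1)}{Q_jQ_{j+1}} .
\end{equation}
Telescoping $\sum(1/Q_j-1/Q_{j+1})$ shows that
\begin{equation}\label{tele}
\frac1c=2\xi S_0+\frac34\eta(S_2-S_0).
\end{equation}
From \eqref{yn} and \eqref{tele},
$$y_0=-\frac{4cS_1}{S_2-S_0},\qquad \sum_{n\ge1}\frac{y_n}{Q_n}=\xi y_0(S_1-S_0)-\frac32\eta c(S_2-S_1).$$

\emph{Step 3: the minimum.} The variation of \eqref{seq} in the direction $(0,g_1,g_2,\dots)$ vanishes. This gives $\sum_{n\ge1}y_np_n+6\eta\sum_{n\ge0}g_n^2=-y_0/2$. Since $p_n/n=y_n/Q_n+c/(nQ_n)$, the minimum of \eqref{seq} is
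$$\xi-\frac\eta2-\frac{y_0}2-c\sum_{n\ge1}\frac{y_n}{Q_n}-c^2\sum_{n\ge1}\frac1{nQ_n}.$$
Substituting the values from Step 2 and using \eqref{tele} once more, we obtain \eqref{Phi}.

\emph{Step 4: the limit $c\to0$.} If $\xi=0$, then $Q_0=Q_1=c$ and $c^2S_2\to1$, so $\Phi\to\eta$. If $\xi>0$, then $cS_1\to1/(2\xi)$, $c^2S_2\to0$ and $S_2-S_0\to4\Sigma/\eta^2$, where
$$\Sigma=\sum_{n\ge1}\frac1{(n^2+\omega^2)((n+1)^2+\omega^2)}=\frac{\pi\coth\pi\omega}{\omega(1+4\omega^2)}-\frac1{\omega^2(1+\omega^2)} .$$
To evaluate the sum, note that $1+4\omega^2$ times its general term is $\frac{2n+3}{(n+1)^2+\omega^2}-\frac{2n-1}{n^2+\omega^2}$. Hence
$$\Phi(\xi,\eta,0)=\frac\eta2\Big(\omega^2+\frac1{(1+\omega^2)\Sigma}\Big)=\frac\xi{\Theta(\omega)} .$$
The upper bound follows by taking $P=1-\cos t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemmas \ref{compare} and \ref{solve} give $R_i=J+O(\err)$. Since $\err\le J^{4/3}$ and $J$ is small, $R_i$ is comparable to $J$. Therefore $1/R_i=1/J+O(\min\{M_i,J^{-2/3}\})$, and Theorem \ref{thm2} gives \eqref{main}. The last assertion follows from the case $b=0$ of the two lemmas.
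\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
(i) Take $\eta=0$. Since $H(s)=\log(1+s)+O(1)$,
$$R_i=\xi_i+c\log\frac1{\sqrt\ep+c}+O(c).$$
So $R_i/\xi_i\to1$ exactly when $c|\log\ep|/\sqrt\ep\to0$.

(ii) Here $R_2=\Phi(\xi_2,\eta,0)\lesssim\xi_2+\eta$. The relative error in \eqref{main} is $O(\min\{M_2R_2,R_2^{1/3}\})$. The first entry is $O(\sqrt\ep)$ if $\xi_2\ge\eta$, and the second is $O(\sqrt\ep)$ otherwise.
\end{proof}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}

\subsection{Proof of Theorem \ref{thm3}}
We use a stream function duality of the kind studied in \cite{HMM}. By the complementary energy principle, $1/\cE_i^\flat$ is the minimum of
\begin{equation}\label{comp}
\int_Y\Big(\frac{(\tr\sigma)^2}{4K(\bx)}+\frac{(\sigma_{11}-\sigma_{22})^2+4\sigma_{12}^2}{4\mu(\bx)}\Big),
\end{equation}
where $K(\bx)$ and $\mu(\bx)$ are the local moduli. The competitors are the symmetric divergence-free fields $\sigma$ with no traction on $y=\pm L_2$ whose resultant on $x=L_1$ has $i$-th component $1$.

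Write $\sigma_{j1}=\partial_yv^{(j)}$ and $\sigma_{j2}=-\partial_xv^{(j)}$. Symmetry of $\sigma$ means $\dv v=0$. The field $v$ is constant on each side $y=\pm L_2$, and the difference of the two constants is the resultant. By reflection symmetry, the resultant of the minimizer is $\psi_i$. The integrand in \eqref{comp} is $W(\nabla v)$ with
\begin{equation}\label{dual}
(\alpha,\beta,\gamma)=\Big(\infty,\frac1{4K},\frac1{4\mu}\Big),\qquad(\alpha_1,\beta_1,\gamma_1)=\Big(\infty,\frac1{4K_1},\frac1{4\mu_1}\Big).
\end{equation}
So $1/\cE_i^\flat$ is the energy $\cE_i$ of the materials \eqref{dual}, and holes become rigid inclusions.

These materials satisfy \eqref{class} by \eqref{range}, and $\gamma\le\ep_0\gamma_1$. Moreover
$$\beta+\gamma=\frac1{\bar E},\qquad M_2=\infty,\qquad \frac1{\Lambda_-}=2\mu_1,\qquad \frac1{\Lambda_+}=\frac{2\mu_1K_1}{K_1+2\mu_1},$$
so that $c=c^\flat$. Now apply Theorem \ref{thm1}, with $\eta=0$ when $i=1$, and Corollary \ref{cor2}. \qed

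\subsection{Proof of Theorem \ref{thm4}}
We work on the torus $\R^2/\mathbb Z^2$, with general materials normalized as before. There is one disk $D$ and there are two gaps. Take $r=1/4$ and $r_0=1/8$. The part $\mathcal O$ of the matrix outside the two copies of $\Omega_{r_0}$ is a single, uniformly Lipschitz domain. Let $\Xi$ be one of
$$\Xi_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\Xi_2=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad\Xi_3=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad\Xi_4=\Id,$$
and define $i$ by $\Xi\psi_2=\psi_i$. For each symmetry $g$ of the square, $g^{-1}\Xi g=\pm\Xi$. We call a field \emph{symmetric} if $g^{-1}z(g\bx)=\pm z(\bx)$ with the same signs. The minimizer of the cell problem can be taken symmetric. So can all the fields constructed below, after averaging.

\emph{Step 1: the reduced problem.} Let $X$ be the space of symmetric fields of finite energy on $D$, repeated periodically, and let $\cD$ be half the energy of $D$. Load both gaps symmetrically with the same even $p$, and define $J^\vartheta$ by \eqref{Jtheta}. The parities of Section 2.1 hold at each gap, and so does (P2). If $\Xi\ne\Xi_3$, then $X$ contains no nonzero rigid motion. So (P1) and Lemma \ref{basic} hold.

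For $\Xi_3$, (P1) holds with $c+1/\beta_1$ in place of $c$. In this case we assume for now that $1/\beta_1\le\sqrt{\ep_0}$. A bump of width $\ep_0^{1/4}$ shows that $J\lesssim\ep_0^{1/4}$. By \eqref{hardy2}, the rotation $z=\Xi_3\bx\in X$ satisfies $|\cF_p^0(z)|=|1-\int\delta p|\ge\frac12$. Since $\cD(z,z)\lesssim\beta_1$, we get $1/\beta_1\lesssim J$. So again $c+\|U\|_{H^1}\lesssim J$.

In all four cases, the proofs of Lemma \ref{oned}, Proposition \ref{prop} and Lemma \ref{interp} now apply unchanged.

\emph{Step 2: the kernel.} On the unit disk, with complex coordinate $\zeta$, the fields
$$\bar\zeta^n\quad(n\ge1),\qquad C\zeta^n-\tau_1\bar Cn(|\zeta|^2-1)\bar\zeta^{n-2}\quad(n\ge2,\ C\text{ complex})$$
are in equilibrium, as are complex multiples of the first. By \eqref{trac}, their tractions are $\Lambda_-n$ and $\Lambda_+n$ times their boundary values. For $\zeta$ and $\ii\zeta$ the factors are $2\alpha_1$ and $2\beta_1$. So a balanced load $dF$, with coefficients $F_n=\int\bar\zeta^n\,dF$, produces the boundary displacement
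$$\frac1{2\pi}\Big[\sum_{n\ge1}\frac{F_{-n}\bar\zeta^n}{\Lambda_-n}+\sum_{n\ge2}\frac{F_n\zeta^n}{\Lambda_+n}+\Big(\frac{\operatorname{Re}F_1}{2\alpha_1}+\ii\frac{\operatorname{Im}F_1}{2\beta_1}\Big)\zeta\Big].$$
The term with $\beta_1$ is present only for $\Xi_3$. The formula is invariant under scaling. Summing with $\sum\zeta^n/n=-\log(1-\zeta)$, we obtain a kernel of the form \eqref{G}. It satisfies $\|k\|_{C^4}\lesssim c$, or $\|k\|_{C^4}\lesssim c+1/\beta_1\lesssim J$ for $\Xi_3$. So \eqref{JJ} and Lemma \ref{compare} apply.

To find $A=k_{ii}(0,0)$, place the forces $\Xi\zeta_j$ at the four points $\zeta_j=\ii^j$. The action of each arc on itself contributes $-c\log\kappa$ in total. The interactions are evaluated by
$$-\sum_{j=1}^3\ii^{\pm j}\log(1-\ii^j)=\log2\mp\frac\pi2 .$$
Also $|F_1|=4$ for $\Xi_3,\Xi_4$, and $F_1=0$ otherwise. Hence $A=c\log(2/\kappa)+A'$, where, with $d=\frac12(1/\Lambda_--1/\Lambda_+)$,
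$$A'=\begin{cases}
d,&\Xi=\Xi_1,\Xi_2,\\
-d+\frac4\pi\big(\frac1{2\beta_1}-\frac1{\Lambda_+}\big),&\Xi=\Xi_3,\\
-d+\frac4\pi\big(\frac1{2\alpha_1}-\frac1{\Lambda_+}\big),&\Xi=\Xi_4 .
\end{cases}$$
From now on $J=J^\theta$. With Lemma \ref{solve} we have shown that
\begin{equation}\label{Rsq}
J=R+O(\err),\qquad R:=\Phi(\xi_i,\eta,c)-\frac c2\log(\kappa\ep)+A' .
\end{equation}
For $i=1$ we may replace $\eta$ by $0$.

\emph{Step 3: trace-free $\Xi$.} Take the field of Proposition \ref{prop} in both gaps, and glue it to an extension of $U$ as in Lemma \ref{energy}. This gives a symmetric field $u$ with $u-J\Xi\bx$ periodic. For $\Xi\ne\Xi_4$, some symmetry of the square changes the sign of $\dv u-\tr\Gamma$. This function thus has mean zero on $\mathcal O$, and a field in $H_0^1(\mathcal O)$ removes it there. Then
$$\langle\nabla u-\Gamma,\nabla u-\Gamma\rangle\lesssim\err,\qquad \langle\Gamma,\Gamma\rangle=2J+O(\err),\qquad \langle\Gamma,\nabla z\rangle=2t$$
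for symmetric $z$ of finite energy with $z-t\Xi\bx$ periodic.

Over the cell, $\int\det\nabla u=J^2\det\Xi$, and $\int\cof\nabla u:\nabla z=0$ for periodic $z$. With Korn's inequality on the torus, Steps 2 and 3 of Lemma \ref{energy} give $J^2W^*(\Xi)=2J+O(\err)$. Hence
\begin{equation}\label{Wstar}
W^*(\Xi)=2/R+O(\err/J^2),\qquad \Xi=\Xi_1,\Xi_2,\Xi_3 .
\end{equation}
For elastic phases $W^*(\Xi_i)=4G_i^*$ and $d=-1/(2K_1)$. This proves the formulas for $G_i^*$ in (i).

For (ii), apply the duality of Section 4.1 to periodic stresses. For the materials \eqref{dual}, the values of $W^*$ at $\Xi_1,\Xi_2,\Xi_3$ are $1/G_2^*$, $1/G_1^*$, $1/K^*$, respectively. Here $A'=2\nu_1$ for $\Xi_1,\Xi_2$, and $A'=2(\nu_2-\nu_1)$ for $\Xi_3$. So \eqref{Wstar} gives (ii), except that for $K^*$ we assumed $4K_1\le\sqrt{\ep_0}\,\bar E$.

If $4K_1>\sqrt{\ep_0}\,\bar E$, a constant hydrostatic stress shows that $1/K^*=O(1/\mu)$. Also $T_1^\flat+\nu_1>0$, so
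$$T_1^\flat-\nu_1+\nu_2\ge\nu_2-2\nu_1\ge\frac2\pi K_1-\mu_1\ge\frac{\sqrt{\ep_0}}{10}\,\mu$$
for small $\ep_0$. Both sides of the formula for $1/K^*$ are then $O(1/\mu)$.

\emph{Step 4: the bulk modulus in \emph{(i)}.} Let $\Xi=\Id$. We may assume that all moduli are finite, since the constants are uniform and the other cases follow by monotone convergence. Now the matrix in $\mathcal O$ changes volume, so we add a uniform pressure.

Let $\tilde K=K+\frac12$, the bulk modulus of $\widetilde W$. Let $\Gamma^0$ equal $\Id/(2\tilde K)$ in the matrix and $\Id/(2K_1)$ in $D$. Then $\langle\Gamma^0,\cdot\rangle$ is the integral of the trace over the cell, and
$$\langle\Gamma^0,\Gamma^0\rangle=m_0:=\frac{1-f}{\tilde K}+\frac f{K_1}\lesssim a+J .$$
The identity $\langle\Gamma,\nabla\bx\rangle=2$ says that $K_1\int_D\dv U+2a\tilde K\int\delta p=1$. Therefore
$$\langle\Gamma^0,\Gamma\rangle=\frac1{K_1}+\nu,\qquad \nu=2a\tilde K\Big(\frac1{\tilde K}-\frac1{K_1}\Big)\int\delta p=O(m_0\|\delta p\|).$$

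We claim that $c/J$ is as small as we please when $\ep_0$ is small. Indeed, $\int p\varphi=1+O_\varphi(\sqrt J)$ for every $\varphi\in C_c^\infty$ that equals $1$ near $0$, and such $\varphi$ can have arbitrarily small $H^{1/2}$ norm. So $\|p\|_{-1/2}$ is large, and the claim follows from Lemma \ref{basic}.

Since $1/K_1\lesssim\min\{c,m_0\}$, the system
\begin{equation}\label{sys}
2Jt_1+\frac{t_2}{K_1}=2,\qquad\Big(\frac1{K_1}+\nu\Big)t_1+m_0t_2=2
\end{equation}
has determinant at least $Jm_0$. Its solution satisfies $|t_1|\lesssim1/J$ and $|t_2|\lesssim1/m_0$. Put
$$\Gamma^\sharp=t_1\Gamma+t_2\Gamma^0,\qquad u^\sharp=t_1u+\frac{t_2}{2K_1}\bx+z_0 .$$
Here $u$ is the glued field of Step 3 before the correction in $\mathcal O$, and $z_0$ is a periodic field vanishing on $D$. By \eqref{sys}, $u^\sharp-\bx$ is periodic and $\dv u^\sharp-\tr\Gamma^\sharp$ has integral zero. In $D$ we have $\nabla u^\sharp=\Gamma^\sharp$. In the matrix,
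$$\nabla u^\sharp-\Gamma^\sharp=t_1(\nabla u-\Gamma)+\nabla z_0-\tfrac12t_3\Id,\qquad t_3=t_2\Big(\frac1{\tilde K}-\frac1{K_1}\Big)=O(1).$$

To choose $z_0$, start in each gap with the field
$$\frac{6t_3}{\delta^3}\Big(\frac{\delta^2}4-y^2\Big)\Big(\int_0^x\delta\Big)\psi_1 .$$
Its gradient is $O(\delta^{-1/2})$, hence bounded in $L^2$. Its divergence has mean $t_3$ on every section. Correct it cell by cell as in Section 2.2, so that its divergence is $t_3$, and multiply by $\chi$. Finally add a field in $H_0^1(\mathcal O)$ that makes $\dv u^\sharp-\tr\Gamma^\sharp$ constant in $\mathcal O$.

In the two copies of $\Omega_{r_0}$ we have $\dv u^\sharp-\tr\Gamma^\sharp=t_1am/\delta$ by \eqref{divu}, with integral $O(a)$. So the constant in $\mathcal O$ is $O(a)$, and
$$\langle\nabla u^\sharp-\Gamma^\sharp,\nabla u^\sharp-\Gamma^\sharp\rangle\lesssim\err/J^2 .$$
Moreover $\|\nabla u^\sharp\|_{L^2(D)}\lesssim1$, and $\Gamma^\sharp$ is orthogonal to the gradients of symmetric periodic fields. The argument of Step 3 gives
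$$4K^*=2\langle\Gamma^\sharp,\nabla u^\sharp\rangle-\langle\Gamma^\sharp,\Gamma^\sharp\rangle+O(\err/J^2)=\mathcal Q(t_1,t_2)+O(\err/J^2),$$
where
$$\mathcal Q(t_1,t_2)=4(t_1+t_2)-2Jt_1^2-\frac{2t_1t_2}{K_1}-m_0t_2^2 .$$
We used here that $|t_1t_2\nu|\lesssim\|\delta p\|/J\lesssim\err/J^2$, by \eqref{small}.

By \eqref{sys}, $\nabla\mathcal Q(t_1,t_2)=(0,2\nu t_1)$. Hence, again by \eqref{small},
$$\max\mathcal Q-\mathcal Q(t_1,t_2)\lesssim\frac{\nu^2t_1^2}{m_0}\lesssim\frac{(a+J)\|\delta p\|^2}{J^2}\lesssim\frac\err{J^2}.$$
Now replace $J$ by $R$ and $\tilde K$ by $K$ in $\mathcal Q$. Before and after this change, the maximizer has components $O(1/J)$ and $O(1/m_0)$. Since $1/K-1/\tilde K\lesssim m_0^2$, the maximum changes by $O(\err/J^2)$.

By \eqref{Rsq}, $2R=T_2-4c+1/K_1=s_1+1/K_1$, and the new value of $m_0$ is $s_2+1/K_1$. The new form is therefore
$$4(t_1+t_2)-\frac{(t_1+t_2)^2}{K_1}-s_1t_1^2-s_2t_2^2,$$
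whose maximum is $4\big(1/K_1+s_1s_2/(s_1+s_2)\big)^{-1}$. The values of $R$ for $\Xi_2$ and $\Xi_4$ differ by $O(c)$, so $1/J$ is comparable to $G_2^*$ and $\err/J^2\lesssim e_2$. This proves \eqref{gass}. \qed

\end{document}
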